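# The optimal gap for the self-dual Weyl energy of Ricci-flat ALE spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best constant in the $L^2$ gap theorem for the self-dual Weyl curvature of Ricci-flat ALE $4$-orbifolds. If the group at infinity is $\Gamma$, then either $W^+\equiv0$ or $\int|W^+|^2\geqslant 24\pi^2/|\Gamma|$, and equality characterizes the quotients of the Eguchi-Hanson metric. No assumption is made on the topology, the symmetries or the algebraic type of the curvature. This sharpens Nakajima's Hitchin-Thorpe inequality by an optimal gap, and gives new obstructions to Ricci-flat ALE metrics with generic holonomy.

## Introduction

On an oriented $4$-manifold, the curvature of a metric $\mathbf g$ with
$$\operatorname{Ric}(\mathbf g)=0$$
reduces to two traceless symmetric endomorphisms $W^\pm$ of the bundles $\Lambda^\pm$ of self-dual and anti-self-dual $2$-forms. One of them vanishes identically exactly when $\mathbf g$ is locally hyperkähler.

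The singularity models of noncollapsed Einstein $4$-manifolds are the *Ricci-flat ALE orbifolds*, which are asymptotic to flat cones $\mathbb R^4/\Gamma$. Kronheimer [Kr] classified the smooth hyperkähler ones. Bando, Kasue and Nakajima [BKN] conjectured that there is no other smooth simply connected example. One way to force $W^+$ to vanish is to show that its energy, which is determined by the topology, is too small. This leads to the following question.

**Question 0.1.** What is the least value of $|\Gamma|\int|W^+|^2$ among Ricci-flat ALE spaces with $W^+\not\equiv0$, and which metrics attain it?

Throughout, $|W^+|^2$ is the sum of the squares of the three eigenvalues of $W^+$.

### Known lower bounds

For closed Einstein $4$-manifolds of scalar curvature $\mathrm R>0$, the analogous question was answered by Gursky [Gu] and Gursky-LeBrun [GL]. Either $W^+\equiv0$, or $\int|W^+|^2\geqslant\frac1{24}\int \mathrm R^2$, and Kähler-Einstein metrics attain equality.

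On an ALE manifold, their refined Kato inequality and the sharp Sobolev inequality of [BK] give the lower bound $16\pi^2$ in Question 0.1, see Remark 1.3. Yan [Ya] recently improved on this when there are $k\geqslant1$ independent self-dual $L^2$ harmonic forms. He obtained $\frac{64}3\pi^2$ for $k=1$ and $18\pi^2k$ in general, and deduced the conjecture of [BKN] for $|\Gamma|=2$. The Eguchi-Hanson metric has $k=1$ and gives the value $24\pi^2$.

### The optimal gap

Our main result answers Question 0.1.

**Theorem 0.2.** *Let $(N^4,\mathbf g)$ be an oriented Ricci-flat ALE orbifold with group at infinity $\Gamma$, and assume that $W^+\not\equiv0$. Then*
$$\int_N|W^+|^2\,dv_{\mathbf g}\geqslant\frac{24\pi^2}{|\Gamma|}.\tag{1}$$
*Equality holds if and only if $(N,\mathbf g)$ is homothetic to a quotient of the Eguchi-Hanson metric by a finite group of isometries.*

No harmonic form is needed, so the theorem also applies when $b^+(N)=0$. For manifolds it can be stated without reference to ALE coordinates.

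**Corollary 0.3.** *Let $(N^4,\mathbf g)$ be a complete oriented Ricci-flat manifold with $W^+\not\equiv0$ and asymptotic volume ratio $\theta>0$. Then $\int_N|W^+|^2\geqslant24\pi^2\theta$. Equality holds exactly for the Eguchi-Hanson metrics and their quotients by a free isometric involution.*

**Remark 0.4.** There is no second gap among orbifolds. The Gibbons-Hawking orbifold with two centers of multiplicities $m$ and $m+1$ has $|\Gamma|=2m+1$ and orbifold Euler characteristic $\frac1m+\frac1{m+1}$. By the Gauss-Bonnet formula (21), in the orientation for which $W^-=0$, it satisfies
$$|\Gamma|\int|W^+|^2=24\pi^2+\frac{8\pi^2}{m(m+1)}.$$

### Obstructions to generic holonomy

Nakajima's Hitchin-Thorpe inequality [Na] expresses the nonnegativity of $\int|W^\pm|^2$ in topological terms. Theorem 0.2 adds an optimal gap to it. We write $\chi_{orb}$ for the orbifold Euler characteristic.

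**Corollary 0.5.** *Let $(N^4,\mathbf g)$ be an oriented Ricci-flat ALE orbifold which is not locally hyperkähler in either orientation.*

1. *We have $|\Gamma|\,\chi_{orb}(N)>7$.*
2. *Assume that $N$ is smooth and that $\Gamma\subset SU(2)$ acts trivially on $\Lambda^+\mathbb R^4$. Let $\mu$ be the second Betti number of the minimal resolution of $\mathbb C^2/\Gamma$. Then*
$$5b^+-b^->\frac{12}{|\Gamma|}-\mu\qquad\text{and}\qquad 5b^--b^+>\frac{16}{|\Gamma|}+\mu-4.$$

For $|\Gamma|=3$, the first open case of the conjecture, this leaves only $(b^+,b^-)=(1,1)$ and $(1,2)$ among the pairs with $\min(b^+,b^-)\leqslant1$. In particular it excludes $(2,1)$ and $(1,3)$, both of which the bounds of [Ya] allow.

**Remark 0.6.** We do not prove the conjecture of [BKN] for any new group, and for $k\geqslant2$ Yan's bound $18\pi^2k$ is larger than ours. Other partial results on the conjecture assume a compatible spin structure [Na], a given diffeomorphism type [LV], a Hermitian structure [Li], a small space of infinitesimal deformations [La] or a torus action [ADN].

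### Idea of the proof

We use a divergence identity, in the tradition of Obata [Ob] and Robinson [Ro]. We take three ideas from [Ya]:

- introducing an auxiliary potential,
- extracting the volume of $\mathbb S^3/\Gamma$ from a boundary term of that potential,
- improving the resulting estimate with a Codazzi identity and weighted divergences.

Yan's potential solves a nonlinear system built from harmonic forms. Ours solves a linear Poisson equation whose source is a multiple of $|W^+|^{4/3}$. This choice is adapted to the Eguchi-Hanson metric, where the solution is a multiple of $|W^+|^{1/3}$. We then find two explicit weights for which all error terms vanish to first order along that metric. What remains is bounded below by a positive definite quadratic form in three vectors.

## 1. Main definitions

### 1.1. Ricci-flat ALE orbifolds

Our orbifolds are connected and have finitely many singular points. Analysis near these points is done in the local finite covers. We write $\Delta=\operatorname{div}\nabla$, and identify symmetric $2$-tensors with endomorphisms.

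**Definition 1.1.** A complete $4$-orbifold $(N,\mathbf g)$ is *ALE with group at infinity $\Gamma$* if $\Gamma\subset SO(4)$ is finite and acts freely on $\mathbb S^3$, and if the complement of a compact set of $N$ is diffeomorphic to the complement of a ball in $(\mathbb R^4/\Gamma,\mathbf e)$, with
$$|\nabla^l_{\mathbf e}(\mathbf g-\mathbf e)|=\mathcal O(r^{-4-l})\quad\text{for all }l\geqslant0.$$

For Ricci-flat metrics, any positive order of decay can be improved to this one [BKN]. We set
$$\omega:=\operatorname{Vol}(\mathbb S^3/\Gamma)=\frac{2\pi^2}{|\Gamma|},$$
so that (1) reads $\int|W^+|^2\geqslant12\,\omega$.

### 1.2. The Eguchi-Hanson metric

Write the round metric of $\mathbb S^3$ as $\eta^2+g_h$, where $\eta$ is dual to a unit Hopf field. On $(1,\infty)\times\mathbb S^3$, consider
$$\mathbf{eh}:=\frac{s\,ds^2}{4(s^2-1)}+\frac{s^2-1}{s}\,\eta^2+s\,g_h.\tag{2}$$
Its completion has cone angle $4\pi$ along the $2$-sphere $\{s=1\}$. The quotient by $\pm1$ is the smooth Eguchi-Hanson metric on $T^*\mathbb S^2$ [EH]. In one orientation it has $W^-=0$ and $\int|W^+|^2=12\pi^2$.

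A further quotient by a finite group $G$ of isometries has $|\Gamma|=2|G|$ and energy $12\pi^2/|G|$. It therefore attains equality in (1).

### 1.3. Self-dual curvature and symmetric $2$-tensors

Our convention is that $R_{ijij}$ is a sectional curvature. An orthogonal frame of $\Lambda^+$ corresponds to three anticommuting orthogonal complex structures $J_1,J_2,J_3$. For a traceless symmetric endomorphism $S$, let
$$S_a:=\tfrac12(S-J_aSJ_a)$$
be its part commuting with $J_a$. By the isomorphism $\operatorname{Sym}^2_0\cong\Lambda^+\otimes\Lambda^-$, we have an orthogonal decomposition $S=S_1+S_2+S_3$. Each $S_a$ has eigenvalues of the form $(t,t,-t,-t)$, so
$$|S_a\nu|=\tfrac12|S_a|\quad\text{for every unit vector }\nu.\tag{3}$$

A symmetric endomorphism $M$ of $\Lambda^+$ acts on $\operatorname{Sym}^2_0$ through the first factor. If $M$ is diagonal in our frame, with eigenvalues $m_a$, then $M\cdot S=\sum_am_aS_a$.

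In a frame diagonalizing $W^+$, with eigenvalues $\lambda_a$, we have $W^+_{ijkl}=\frac12\sum_a\lambda_a(J_a)_{ij}(J_a)_{kl}$. Since $\sum_a\lambda_a=0$ and $\Lambda^+\perp\Lambda^-$, a Ricci-flat metric satisfies
$$(W^+\cdot S)_{il}=W^+_{ijlk}S_{jk},\qquad W^+_{ijkl}R_{ijkm}=|W^+|^2\delta_{lm}.\tag{4}$$

From now on, $(N,\mathbf g)$ is as in Theorem 0.2. We define
$$\lambda:=\sqrt{2/3}\,|W^+|,\qquad u:=\lambda^{1/3},\qquad N^*:=\{\lambda>0\}.$$
At infinity, $\lambda=\mathcal O(r^{-6})$. Einstein metrics are real-analytic, so $N^*$ is dense and has full measure.

On $N^*$, the eigenvalues of $W^+$ can be written $\lambda\cos(\vartheta+2\pi a/3)$ for some angle $\vartheta$. Hence
$$\gamma:=4\lambda^{-3}\det W^+=\cos3\vartheta\leqslant1,$$
with equality exactly when the eigenvalues are $(\lambda,-\lambda/2,-\lambda/2)$.

We use the following classical facts about Ricci-flat $4$-manifolds.

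- The Bianchi identity gives $\nabla_iW^+_{ijkl}=0$.
- The Weitzenböck formula reads $\frac12\Delta|W^+|^2=|\nabla W^+|^2-18\det W^+$ [De].
- The refined Kato inequality $|\nabla W^+|^2\geqslant\frac53|\nabla|W^+||^2$ holds where $W^+\neq0$ [GL].
- If $W^+$ vanishes nowhere and has a double eigenvalue everywhere, then $|W^+|^{2/3}\mathbf g$ is locally Kähler, and its Kähler form spans the simple eigenspace of $W^+$ [De].

**Lemma 1.2.** *On $N^*$, we have $\Delta u\geqslant-\gamma\lambda u$.*

*Proof.* The Weitzenböck formula and the Kato inequality give
$$\Delta|W^+|^{1/3}=\tfrac13|W^+|^{-5/3}\Big(|W^+|\Delta|W^+|-\tfrac23|\nabla|W^+||^2\Big)\geqslant-6|W^+|^{-5/3}\det W^+.$$
It remains to note that $6\det W^+/|W^+|^2=\gamma\lambda$. ∎

**Remark 1.3.** Lemma 1.2 yields $\int|\nabla u|^2\leqslant\|\lambda\|_{L^2}\|u\|_{L^4}^2$. On a manifold, the Sobolev inequality $\int|\nabla u|^2\geqslant\frac{8\pi}{\sqrt{6|\Gamma|}}\|u\|^2_{L^4}$ of [BK] then gives $\int|W^+|^2\geqslant8\,\omega$. This is the bound recalled in the introduction. We will not use it.

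## 2. A potential for the self-dual Weyl curvature

### 2.1. Definition and first derivatives

The function $\lambda^{4/3}$ is locally $C^{1,1/3}$. It is $\mathcal O(r^{-8})$, and its gradient is $\mathcal O(r^{-9})$. By the linear theory recalled in the Appendix, there is a positive function $H\in C^3$ satisfying
$$\Delta H=-\lambda^{4/3},\qquad H=c\,r^{-2}+\mathcal O(r^{-5/2}),\qquad c>0.\tag{5}$$
The expansion may be differentiated twice, and $H$ is smooth on $N^*$.

**Definition 2.1.** On $N$, we set $U:=1/H$ and
$$K:=\nabla\log H,\quad\kappa:=|K|^2,\quad Q:=\frac{\lambda^{4/3}}H,\quad\rho:=Q+2\kappa,\quad B:=\frac{\nabla^2U}U-\frac\rho4\,\mathbf g.$$
On $N^*$, we set
$$\zeta:=2(\nabla\log u-K),\qquad L:=\lambda^{-1}W^+\cdot B.$$

By (5), $\Delta U=\rho U$, so $B$ is traceless. At infinity,
$$K=-\tfrac2r\partial_r+\mathcal O(r^{-3/2}),\qquad Q=\mathcal O(r^{-6}),\qquad B=\mathcal O(r^{-5/2}).\tag{6}$$

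Since $\nabla^2U/U=K\otimes K-\nabla K$, we have
$$\nabla K=K\otimes K-B-\tfrac\rho4\mathbf g,\qquad\operatorname{div}K=-Q-\kappa.\tag{7}$$
Together with $Q=u^4/H$, this gives on $N^*$
$$\nabla Q=Q(3K+2\zeta),\qquad\nabla\kappa=\big(\kappa-\tfrac Q2\big)K-2BK,\qquad\nabla\rho=(\rho+Q)K+2Q\zeta-4BK.\tag{8}$$

### 2.2. Five divergences

**Lemma 2.2.** *On $N^*$, we have*
$$\operatorname{div}(QK)=Q\big(2\kappa-Q+2\langle\zeta,K\rangle\big),\tag{9}$$
$$\operatorname{div}(\kappa K)=-\tfrac32Q\kappa-2B(K,K),\tag{10}$$
$$\operatorname{div}(BK)=\tfrac34Q\kappa+\tfrac32Q\langle\zeta,K\rangle-|B|^2-B(K,K),\tag{11}$$
$$\operatorname{div}(LK)=\tfrac34\lambda\kappa-\tfrac32L(K,\zeta)-\langle L,B\rangle-L(K,K),\tag{12}$$
$$\operatorname{div}(Q\zeta)\geqslant Q\Big(2(Q-\gamma\lambda)+\langle\zeta,K\rangle+\tfrac32|\zeta|^2\Big).\tag{13}$$

*Proof.* The identities (9) and (10) follow from (7) and (8).

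Since $\operatorname{Ric}=0$, we have $\operatorname{div}(UB)=\frac34\nabla(\rho U)$. Using $\nabla U=-UK$ and (8), we find
$$\operatorname{div}B=BK+\tfrac34(\nabla\rho-\rho K)=-2BK+\tfrac34QK+\tfrac32Q\zeta.$$
By (7), $\langle B,\nabla K\rangle=B(K,K)-|B|^2$, and (11) follows.

For (12), consider the vector field $X_i:=W^+_{ijlk}U_{jk}U_l$, where subscripts on $U$ denote covariant derivatives. By (4), $X=-\lambda U^2LK$. The Bianchi identity, the commutation formula $\nabla_iU_{jk}-\nabla_jU_{ik}=R_{ijkm}U_m$ and (4) give
$$\operatorname{div}X=\tfrac12W^+_{ijlk}R_{ijkm}U_mU_l+W^+_{ijlk}U_{jk}U_{il}=-\tfrac34\lambda^2U^2\kappa+\lambda U^2\langle L,B\rangle.$$
Moreover $\nabla\log(\lambda U^2)=K+\frac32\zeta$. Dividing $X$ by $-\lambda U^2$ proves (12).

Finally, $\nabla\log u=K+\zeta/2$, so Lemma 1.2 and (7) give
$$\operatorname{div}\zeta=2\Big(\frac{\Delta u}u-\big|K+\tfrac\zeta2\big|^2+Q+\kappa\Big)\geqslant2(Q-\gamma\lambda)-2\langle\zeta,K\rangle-\tfrac12|\zeta|^2.$$
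With (8), this proves (13). ∎

### 2.3. The contribution of infinity

The next identity evaluates the total $\sigma_2$-curvature of the conformal metric $H^2\mathbf g$. It is the only place where $\Gamma$ enters the estimate.

**Proposition 2.3.** *We have*
$$\int_N\Big(\tfrac94Q^2-3|B|^2\Big)dv_{\mathbf g}=12\,\omega.\tag{14}$$

*Proof.* The vector field $Z:=(\frac12\kappa+\frac34Q)K-BK$ is $C^1$ on $N$. By (9), (10) and (11),
$$\operatorname{div}Z=|B|^2-\tfrac34Q^2$$
on $N^*$, hence on $N$ by continuity. By (6), the right-hand side is integrable and $Z=-4r^{-3}\partial_r+\mathcal O(r^{-7/2})$. The flux of $Z$ at infinity is therefore $-4\omega$. ∎

## 3. A pointwise inequality

In view of (14), we want to bound $|W^+|^2$ from below by $\frac94Q^2-3|B|^2$, up to a divergence. All computations in this section take place on $N^*$.

### 3.1. The comparison with the Eguchi-Hanson metric

Consider the endomorphism of $\Lambda^+$
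$$E:=\tfrac13\big(1+2\lambda^{-1}W^+\big).$$
Its eigenvalues satisfy $\sum_ae_a=\sum_ae_a^2=1$. In particular $1-E\geqslant0$ and $\operatorname{tr}(1-E)=2$. When $\gamma=1$, $E$ is the projection onto the simple eigenspace of $W^+$.

**Definition 3.1.** We define two vector fields and a function with values in $(0,1]$ by
$$V:=(E\cdot B)K-\tfrac14QK,\qquad A:=\big((1-E)\cdot B\big)K,\qquad x:=\sqrt{Q/\rho}.$$

On the Eguchi-Hanson metric, $\zeta$, $V$, $A$, $\lambda-Q$ and $1-\gamma$ all vanish, and $x=1/s$. In general,
$$Q=x^2\rho,\quad\kappa=\tfrac12(1-x^2)\rho,\quad BK=V+A+\tfrac14QK,\quad LK=V-\tfrac12A+\tfrac14QK.$$

From (8), we obtain
$$\frac{\nabla x}x=K+(1-x^2)\zeta+\frac2\rho(V+A).\tag{15}$$
Since $V=\frac13BK+\frac23LK-\frac14QK$, the identities (9), (11) and (12) give
$$\operatorname{div}V=\tfrac12(\lambda-Q)\kappa+\tfrac14Q^2-\langle E\cdot B,B\rangle-\langle V,K\rangle-\big\langle V-\tfrac12A+\tfrac14QK,\zeta\big\rangle.\tag{16}$$

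### 3.2. The weights

Define
$$p(x):=1+\frac1{x(1+x)},\qquad q(x):=\frac{4x(2+x)}{(1+x)^2}.$$
Then
$$p'=-\frac{1+2x}{x^2(1+x)^2},\qquad q'=\frac8{(1+x)^3},\qquad3-q=\frac{(1-x)(3+x)}{(1+x)^2}.$$
Using $\kappa/Q=(1-x^2)/(2x^2)$, one checks the three relations
$$2pQ-\tfrac12q\kappa=3Q,\qquad p+xp'=\tfrac14q,\qquad(xq'-q)\kappa=-2(3-q)Q.\tag{17}$$
They respectively cancel the terms which are linear in $\lambda-Q$, in $\zeta$ and in $V$.

We now set
$$Y:=p(x)\,Q\,\zeta+q(x)\,V,\qquad\mathcal T:=|W^+|^2+3|B|^2-\tfrac94Q^2+\operatorname{div}Y.$$
Both are smooth on $N^*$.

**Proposition 3.2.** *We have $\mathcal T\geqslant0$ on $N^*$. If $\mathcal T=0$ at a point where $K\neq0$, then at this point*
$$\lambda=Q,\qquad\gamma=1,\qquad\zeta=0,\qquad B=\tfrac Q4(2\Pi-1).$$
*Here $\Pi$ is the orthogonal projection onto $\operatorname{span}(K,JK)$, and $\pm J$ is the complex structure given by the simple eigenspace of $W^+$.*

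*Proof.* Since $\Delta H<0$ on $N^*$, the set $\{K\neq0\}$ is dense in $N^*$, and it suffices to work there. On this set $0<x<1$. We write
$$\nu:=\frac K{|K|},\qquad v:=\frac V{|K|},\qquad\alpha:=\frac A{|K|},\qquad z:=x|K|\,\zeta.$$

*Step 1: expansion.* By (13), (15) and (16),
$$\begin{aligned}\mathcal T\geqslant{}&\tfrac32\lambda^2+3|B|^2-\tfrac94Q^2+pQ\Big(2(Q-\gamma\lambda)+\langle\zeta,K\rangle+\tfrac32|\zeta|^2\Big)\\&+q\Big(\tfrac12(\lambda-Q)\kappa+\tfrac14Q^2-\langle E\cdot B,B\rangle-\langle V,K\rangle-\big\langle V-\tfrac12A+\tfrac14QK,\zeta\big\rangle\Big)\\&+\Big\langle xp'Q\zeta+xq'V,\;K+(1-x^2)\zeta+\tfrac2\rho(V+A)\Big\rangle.\end{aligned}$$

By the first relation of (17), the terms $\frac32\lambda^2+2pQ(Q-\gamma\lambda)+\frac12q(\lambda-Q)\kappa$ add up to
$$\tfrac32(\lambda-Q)^2+\tfrac32Q^2+2p(1-\gamma)\lambda Q.$$
By the second relation, the terms in $Q\langle\zeta,K\rangle$ cancel. By the third, the terms in $\langle V,K\rangle$ add up to $-2(3-q)Q\langle v,\nu\rangle$. Hence
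$$\begin{aligned}\mathcal T\geqslant{}&\tfrac32(\lambda-Q)^2+2p(1-\gamma)\lambda Q\\&+(3-q)\Big(|B|^2-\tfrac14Q^2-2Q\langle v,\nu\rangle\Big)+q\big\langle(1-E)\cdot B,B\big\rangle+\mathcal R,\end{aligned}\tag{18}$$
where
$$\begin{aligned}\mathcal R:={}&\big(\tfrac32p+x(1-x^2)p'\big)Q|\zeta|^2+\big(2x^3p'+x(1-x^2)q'-q\big)\langle V,\zeta\rangle\\&+\big(2x^3p'+\tfrac12q\big)\langle A,\zeta\rangle+x(1-x^2)q'\,\langle v,v+\alpha\rangle.\end{aligned}$$
Substituting the weights and using $Q|\zeta|^2=2|z|^2/(1-x^2)$, we find
$$(1+x)^2\mathcal R=\frac{1+x+7x^2}{x(1-x)}|z|^2-2(1+8x)\langle v,z\rangle+2(1-x)\langle\alpha,z\rangle+8x(1-x)\langle v,v+\alpha\rangle.$$

*Step 2: the terms in $B$.* Use a frame of $\Lambda^+$ diagonalizing $E$. By (3) and the Cauchy-Schwarz inequality,
$$\big|v+\tfrac14Q\nu\big|=|(E\cdot B)\nu|\leqslant\tfrac12\sum_a|e_a||B_a|\leqslant\tfrac12|B|,$$
and similarly
$$|\alpha|^2\leqslant\tfrac14\Big(\sum_a(1-e_a)|B_a|\Big)^2\leqslant\tfrac12\sum_a(1-e_a)|B_a|^2.$$
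In other words,
$$|B|^2-\tfrac14Q^2-2Q\langle v,\nu\rangle\geqslant4|v|^2,\qquad\big\langle(1-E)\cdot B,B\big\rangle\geqslant2|\alpha|^2.\tag{19}$$
Since $0<q<3$, the second line of (18) is at least $F/(1+x)^2$, where
$$\begin{aligned}F:={}&12(1-x^2)|v|^2+8x(2+x)|\alpha|^2+\frac{1+x+7x^2}{x(1-x)}|z|^2\\&+8x(1-x)\langle v,\alpha\rangle+2(1-x)\langle\alpha,z\rangle-2(1+8x)\langle v,z\rangle.\end{aligned}$$

*Step 3: positivity of $F$.* For $0<x<1$, we have
$$8x(1-x)|v||\alpha|\leqslant2x(1-x)|v|^2+8x|\alpha|^2,$$
$$2(1-x)|\alpha||z|\leqslant8x|\alpha|^2+\frac{|z|^2}{8x(1-x)},$$
$$2(1+8x)|v||z|\leqslant2(1-x)(1+8x)|v|^2+\frac{1+8x}{2(1-x)}|z|^2.$$
Therefore
$$F\geqslant(1-x)(10-6x)|v|^2+8x^2|\alpha|^2+\frac{\frac78+\frac12x+3x^2}{x(1-x)}|z|^2,$$
which is positive definite. This proves $\mathcal T\geqslant0$.

*Step 4: equality.* If $\mathcal T=0$, then $\lambda=Q$, $\gamma=1$ and $v=\alpha=z=0$, and both inequalities of (19) are equalities. Since $\gamma=1$, we may assume that $E=\operatorname{diag}(1,0,0)$ and $J_1=J$. The second equality in (19) then gives $B=B_1$, and $v=0$ gives $B\nu=\frac Q4\nu$. Being traceless and commuting with $J$, the tensor $B$ must equal $\frac Q4(2\Pi-1)$. ∎

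**Example 3.3.** The coefficients can be tested on a metric for which $\mathcal T\neq0$. On the Riemannian Schwarzschild metric of mass $\frac12$, the function $H=u=1/r$ solves $\Delta H=-\lambda^{4/3}$. We have $\kappa=(r-1)/r^3$, $x^2=1/(2r-1)$, $v=-\frac\kappa2\nu$ and $\zeta=\alpha=0$. The inequalities (18) and (19) are equalities, so
$$\mathcal T=3\kappa^2\,\frac{1-x}{1+x}.$$
This integrates to $8\pi^2=\int|W^+|^2$, as it should, since $Y$ and $Z$ have no flux at infinity in this case.

## 4. The gap and its consequences

### 4.1. Integration across the zeros of $W^+$

The vector field $Y$ is singular where $W^+$ vanishes. We show that this singularity contributes with a favorable sign.

**Proposition 4.1.** *We have*
$$\int_{N^*}\mathcal T\,dv_{\mathbf g}\leqslant\int_N|W^+|^2dv_{\mathbf g}-12\,\omega.$$

*Proof.* We will use the elementary bounds
$$1\leqslant p\leqslant2/x,\qquad q\leqslant8x,\qquad|V|\leqslant(|B|+Q)|K|,\qquad x^2\kappa\leqslant Q/2.$$

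*Near the zeros of $W^+$.* Since $\nabla\lambda=\frac32\lambda(\zeta+2K)$, completing the square in $\zeta$ gives
$$\begin{aligned}\frac{2\langle Y,\nabla\lambda\rangle}{3\lambda}&=pQ|\zeta|^2+2pQ\langle\zeta,K\rangle+q\langle V,\zeta\rangle+2q\langle V,K\rangle\\&\geqslant-2pQ\kappa-\frac{q^2|V|^2}{2pQ}-2q|V||K|.\end{aligned}$$
We have $pQ\leqslant2\rho$ and $q^2|V|^2/(pQ)\leqslant32(|B|+Q)^2$. The functions $\rho$, $B$, $Q$ and $K$ are continuous on all of $N$. Every compact subset of $N$ thus carries a constant $C$ such that, on its intersection with $N^*$,
$$\langle Y,\nabla\lambda\rangle\geqslant-C\lambda.\tag{20}$$

*Near infinity.* By (5) and (6), $pQ\leqslant2\sqrt{Q\rho}=2u^2\sqrt{\rho/H}\leqslant Cu^2$. Since $u=\mathcal O(r^{-2})$, it follows that
$$|Y|\leqslant C\big(u|\nabla u|+r^{-5}\big).$$
Let $\mathcal A_R:=\{R\leqslant r\leqslant2R\}$, and let $\varphi$ be a standard cut-off function equal to $1$ on $\mathcal A_R$ and supported in $\{R/2\leqslant r\leqslant4R\}$. Testing Lemma 1.2 against $\varphi^2(u-\delta)_+$ and letting $\delta\to0$, we get
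$$\int_{\mathcal A_R\cap N^*}|\nabla u|^2\leqslant4\int u^2|\nabla\varphi|^2+2\int\lambda u^2\varphi^2=\mathcal O(R^{-2}).$$
By the Cauchy-Schwarz inequality, $\int_{\mathcal A_R\cap N^*}|Y|=\mathcal O(R^{-1})$.

*Conclusion.* Let $0\leqslant\beta_R\leqslant1$ equal $1$ on the region enclosed by $\{r=R\}$ and vanish for $r\geqslant2R$, with $|\nabla\beta_R|\leqslant C/R$. Let $\psi_\delta:=\psi(\lambda/\delta)$, where $\psi$ is smooth and nondecreasing, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The product $\beta_R\psi_\delta$ has compact support in $N^*$, so
$$\int\beta_R\psi_\delta\mathcal T=\int\beta_R\psi_\delta\Big(|W^+|^2+3|B|^2-\tfrac94Q^2\Big)-\int\beta_R\langle Y,\nabla\psi_\delta\rangle-\int\psi_\delta\langle Y,\nabla\beta_R\rangle.$$

By (20), the second term on the right, with its sign, is at most
$$C_R\operatorname{Vol}\big(\operatorname{supp}\beta_R\cap\{0<\lambda\leqslant2\delta\}\big),$$
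which tends to $0$ with $\delta$. The third term is $\mathcal O(R^{-2})$, uniformly in $\delta$. We let $\delta\to0$ and then $R\to\infty$. Since $\mathcal T\geqslant0$, Fatou's lemma and (14) give the result. ∎

Propositions 3.2 and 4.1 prove the inequality (1).

### 4.2. The equality case

*End of the proof of Theorem 0.2.* We saw in Section 1.2 that the quotients of the Eguchi-Hanson metric attain equality. Conversely, assume that equality holds. Then $\mathcal T\equiv0$ on $N^*$, so the conclusions of Proposition 3.2 hold on a dense open subset of $N$.

*The Hessian of the potential.* The equality $\lambda=Q$ means that $u=H$. By continuity this holds on all of $N$. Thus $W^+$ vanishes nowhere, $\gamma\equiv1$ and $\zeta\equiv0$. Moreover $BK=\frac Q4K$, so (8) and (15) become
$$\nabla\rho=\rho K,\qquad\nabla x=xK.$$
Consequently $s:=1/x\geqslant1$ is a constant multiple of $U$, and $\rho s$ is constant. We rescale the metric so that $\rho s=8$. Then $Q=8s^{-3}$, and
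$$|\nabla s|^2=\frac{4(s^2-1)}s,\qquad\nabla^2s=2(1+s^{-2})\,\Pi+2(1-s^{-2})(1-\Pi),$$
the second identity being valid on $\{s>1\}$.

The function $s$ is proper, and its critical set is $\mathcal C:=\{s=1\}$. This set contains the orbifold points, since an invariant gradient vanishes there.

*A Killing field.* By Derdziński's theorem, $H^2\mathbf g$ is locally Kähler for $J$. The conformal change formula for the Levi-Civita connection therefore gives
$$(\nabla_XJ)K=\langle X,JK\rangle K-\langle X,K\rangle JK+\kappa JX,$$
which is skew-symmetric as an endomorphism of $X$. Since $\nabla^2s$ commutes with $J$, the endomorphism $J\nabla^2s$ is also skew-symmetric. Hence $\xi:=J\nabla s=-sJK$, which is defined up to sign, is a Killing field. It preserves $s$, and so commutes with $\nabla s/|\nabla s|^2$.

*The metric on $\{s>1\}$.* The flow of $\nabla s/|\nabla s|^2$ identifies $N\setminus\mathcal C$ with $(1,\infty)\times\Sigma$, where $\Sigma$ is a closed connected $3$-manifold. In this identification $\xi$ is independent of $s$, and
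$$\mathbf g=\frac{ds^2}{|\nabla s|^2}+g_s,\qquad\partial_sg_s=\frac{2\nabla^2s}{|\nabla s|^2}\Big|_{T\Sigma}.$$
With respect to $g_s$, the tensor $\partial_sg_s$ has the eigenvalue $\frac{s^2+1}{s(s^2-1)}$ on $\xi$ and the eigenvalue $\frac1s$ on $\xi^\perp$. In particular $\xi^\perp$ is independent of $s$. Integrating in $s$, we obtain the expression (2) for some $1$-form $\eta$ and some metric $g_h$ on $\ker\eta=\xi^\perp$, both independent of $s$. The field $\xi/2$ is a unit Killing field of $\eta^2+g_h$.

The asymptotic cone of $N$ is thus the cone over $(\Sigma,\eta^2+g_h)$, so this space is the round $\mathbb S^3/\Gamma$. A unit Killing field on the round $\mathbb S^3$ is a Hopf field. We conclude that $N\setminus\mathcal C$ is isometric to the quotient of $((1,\infty)\times\mathbb S^3,\mathbf{eh})$ by $\Gamma$.

*Completion.* By continuity, $\nabla^2s$ has rank $2$ along $\mathcal C$. Hence $\mathcal C$ is locally contained in a surface, and $N$ is the metric completion of $N\setminus\mathcal C$.

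At a generic point of the quotient of the sphere $\{s=1\}$, this completion has cone angle $4\pi/m$. Here $m$ is the order of the intersection of $\Gamma$ with the Hopf circle. The singular points of $N$ are isolated, so $m=2$. Therefore $N$ is the quotient of the Eguchi-Hanson metric by $\Gamma/\{\pm1\}$. ∎

### 4.3. Proofs of the corollaries

*Proof of Corollary 0.3.* By the scale-invariant $L^2$ estimate of Cheeger-Naber [CN], a complete Ricci-flat $4$-manifold with $\theta>0$ has $\int|\mathrm{Rm}|^2<\infty$. It is then ALE by [BKN], and $\theta=1/|\Gamma|$. Theorem 0.2 applies. In the equality case, the finite group acts freely and preserves the $2$-sphere $\{s=1\}$, so it has order at most $2$. ∎

*Proof of Corollary 0.5.* Neither $W^+$ nor $W^-$ vanishes identically, so $N$ is not a quotient of the Eguchi-Hanson metric. Applying Theorem 0.2 in both orientations gives
$$\int_N|W^\pm|^2>\frac{24\pi^2}{|\Gamma|}.$$
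The Gauss-Bonnet formula for Ricci-flat ALE orbifolds reads
$$\int_N\big(|W^+|^2+|W^-|^2\big)=8\pi^2\Big(\chi_{orb}(N)-\frac1{|\Gamma|}\Big),\tag{21}$$
and the first point follows.

Assume now that $N$ is smooth. Its fundamental group is finite by volume comparison on the universal cover, and its cross-section at infinity is a connected rational homology sphere. Hence $\chi=1+b^++b^-$ and $\tau=b^+-b^-$.

By the Gauss-Bonnet and signature formulas [Na], the quantity
$$2\chi+3\tau-\frac1{2\pi^2}\int_N|W^+|^2$$
depends only on the oriented space form $\mathbb S^3/\Gamma$. We evaluate it on Kronheimer's metric on the minimal resolution, which has $W^+=0$, $b^+=0$ and $b^-=\mu$. Together with (21), this yields
$$\int_N|W^+|^2=2\pi^2\big(\mu+5b^+-b^-\big),\qquad\int_N|W^-|^2=2\pi^2\Big(4-\frac4{|\Gamma|}-\mu+5b^--b^+\Big).$$
The second point follows. ∎

## Appendix A. The Poisson equation on ALE orbifolds

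We use the following standard result, see [Jo, Section 8.3]. It is stated there for manifolds. Isolated orbifold points require no change, since the local elliptic estimates and the maximum principle hold in the local covers.

**Lemma A.1.** *Let $(N^4,\mathbf g)$ be ALE and let $0<\sigma<1$. Let $f$ belong to the weighted Hölder space $C^{0,\sigma}$ of functions decaying like $r^{-9/2}$. Then there is a unique solution of $\Delta H=-f$ tending to $0$ at infinity. It satisfies*
$$H=\frac1{2\omega}\Big(\int_Nf\,dv_{\mathbf g}\Big)r^{-2}+H',\qquad|\nabla^lH'|=\mathcal O(r^{-5/2-l})\quad\text{for }l=0,1,2.$$

For $f=\lambda^{4/3}$, which is nonnegative and not identically zero, the leading coefficient is positive. The maximum principle gives $H>0$, and interior Schauder estimates give $H\in C^{3,1/3}_{loc}$. This is (5).
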